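\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}

\title[Pantograph equation and residues]{The connection formula of the
pantograph equation by means of a single sum of residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<q<1$, C.~Zhang expressed the entire solution of
$y'(x)=q^\mu y(qx)-y(x)$, $y(0)=1$, as an infinite linear combination of the
power series solutions at infinity. His proof rests on the modular
transformation of Jacobi's theta function. We prove the same formula by
observing that it says that the residues of
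$\Gamma(s)x^{-s}/(q^{\mu-s};q)_\infty$ add up to zero. Only the residue theorem
and Stirling's formula are needed. No $q$-series identity is used, and all
admissible values of $\mu$ are treated at once.

\bigskip

\noindent{\bf Mathematics Subject Classification 2020:} 34K06, 34M40, 33E30
\end{abstract}

\maketitle

\section*{Introduction}

Fix $q\in(0,1)$ and two non-zero complex numbers $a$, $b$. The study of the
pantograph equation
\begin{equation}\label{eq:ab}
y'(x)=a\,y(qx)+b\,y(x)
\end{equation}
goes back to Kato and McLeod \cite{KM} and to Fox, Mayers, Ockendon and Tayler
\cite{FMOT}; see \cite{Is} for later developments. For $b<0$, it is shown in
\cite{KM} that the solution with $y(0)=1$ behaves at $+\infty$ like a power of
$x$ multiplied by a periodic function of $\log x$. Zhang
\cite[Theorems 1.1 and 1.2]{Zh12} turned this into an exact connection formula,
valid in a half-plane, whose coefficients are values of the Gamma function on a
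vertical line. (See also \cite{Zh23}; our description and numbering refer to
the text \cite{Zh12}.) A connection problem for a non-homogeneous version of
\eqref{eq:ab} has since been treated by Dai \cite{Da}.

The proof in \cite{Zh12} compares two families of Laplace integrals. It uses the
modular relations for $\theta$ and $\eta$, Jacobi's triple product, Ramanujan's
${}_1\psi_1$ sum and Euler's two $q$-exponential identities, and it ends with an
analytic continuation in the parameter. We know of no other proof in print. One
could shorten it by applying Poisson summation to the Dirichlet series of
\cite[Proposition 2.1]{Zh12}, in the spirit of \cite{Zh11}. That route still
passes through Euler's identities and a second representation of the solution,
which is available only for $|a|<|b|$, so that a continuation step remains.

The proof given here needs none of these tools. The terms of the two sides of the
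formula are the residues of one explicit meromorphic function, and one estimate
shows that these residues can be summed in any order, with total zero.

The ideas behind it are classical. Connecting $0$ and $\infty$ through the left
and right poles of one integrand is the method of Barnes \cite{Ba}, carried over
to basic series by Watson \cite{Wa}. Our integrand is the one suggested by
Ramanujan's master theorem \cite[Chapter XI]{Ha}, once a finite $q$-product is
interpolated by a quotient of infinite products. Flajolet and Sedgewick
\cite{FS} used this interpolation, with a residue calculation, to obtain
asymptotics for digital search trees; see the account in \cite{Pr}. Mellin
transforms have also been applied to equations of pantograph type in
\cite{HFZ,BZL}. Finally, the cancellation along a grid is the usual proof that
the residues of an elliptic function add up to zero \cite[\S20.12]{WW}. Our
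contribution is only to assemble these ideas into a short proof of Zhang's
theorem.

\subsection*{Organization of the paper}
Taking $-bx$ as the new variable reduces \eqref{eq:ab} to
\begin{equation}\label{eq:alpha}
y'(x)=\alpha\,y(qx)-y(x),\qquad \alpha=-a/b=q^\mu,\quad \mu\in\CC .
\end{equation}
Section~\ref{sec:statement} introduces the power series solutions of
\eqref{eq:alpha} and states the connection formula in its two forms. The proof
consists of three observations.
\begin{enumerate}
\item The function $M(s)=\Gamma(s)x^{-s}/(q^{\mu-s};q)_\infty$ has two families
of poles. One produces the solution at $0$, the other the solutions at infinity
(\S\ref{ss:residues}).
\item The translates of $M$ by a rectangular lattice are summable
(\S\ref{ss:estimate}).
\item The integrals of $M$ around the cells of this lattice therefore cancel,
side by side (Section~\ref{sec:proof}).
\end{enumerate}
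The other topics of \cite{Zh12}, such as the case $b=0$, are not considered.

\subsection*{Notations}
Powers $x^s=e^{s\log x}$ are taken on the Riemann surface $\tilde\CC^*$ of the
logarithm, and $\CC^+$ is the sector $|\arg x|<\pi/2$.
\begin{itemize}
\item We put
\[
\kappa=-\frac{2\pi}{\ln q}>0,\qquad \Lambda=\ZZ\oplus\kappa i\ZZ,\qquad
\mu_k=\mu+k\kappa i\quad(k\in\ZZ).
\]
Thus $q^s=1$ exactly when $s\in\kappa i\ZZ$, and $q^{\mu_k}=\alpha$ for all $k$.
\item We write $(u)_n=\prod_{j=0}^{n-1}(u+j)$ and
$(u;q)_n=\prod_{j=0}^{n-1}(1-uq^j)$, where $n=\infty$ is allowed in the second
product.
\item Besides $\Gamma(s+1)=s\Gamma(s)$ and $\Res_{s=-n}\Gamma(s)=(-1)^n/n!$, we
use Stirling's formula \cite[Corollary 1.4.4]{AAR}: uniformly for $\sigma$ in a
bounded real interval,
\begin{equation}\label{eq:Stirling}
|\Gamma(\sigma+it)|\sim\sqrt{2\pi}\,|t|^{\sigma-1/2}e^{-\pi|t|/2}
\qquad(t\to\pm\infty).
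\end{equation}
\end{itemize}

\section{Power series solutions and statement of results}\label{sec:statement}

\subsection{Connection formula between the origin and infinity}
Consider the series
\[
F(\mu;q,x)=\sum_{n\ge0}\frac{(q^\mu;q)_n}{n!}\,(-x)^n,\qquad
G(\nu;q,z)=\sum_{n\ge0}\frac{(\nu)_n\,q^{n(n+1)/2}}{(q;q)_n}\,(-z)^n .
\]
By the ratio test, they are entire functions of $x$ and of $z$ respectively.

\begin{theorem}[Zhang {\cite[Theorem 1.1]{Zh12}}]\label{thm:FG}
Let $\mu\in\CC$.
\begin{enumerate}
\item Equation \eqref{eq:alpha} is satisfied by $F(\mu;q,x)$ on $\CC$ and, for
every $k\in\ZZ$, by $x^{-\mu_k}G(\mu_k;q,1/x)$ on $\tilde\CC^*$.
\item If $\mu\notin\ZZ_{\le0}\oplus\kappa i\ZZ$ and $x\in\CC^+$, then
\begin{equation}\label{eq:FG}
F(\mu;q,x)=\frac{\kappa\,(q^\mu;q)_\infty}{2\pi\,(q;q)_\infty}
\sum_{k\in\ZZ}\Gamma(\mu_k)\,x^{-\mu_k}\,G\Bigl(\mu_k;q,\frac1x\Bigr).
\end{equation}
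\end{enumerate}
\end{theorem}

\subsection{The formula in terms of the modular variable}
Following \cite{Zh11,Zh12}, set
\[
\Psi(u,v,z)=\sum_{k\in\ZZ}\Gamma\Bigl(u+\frac{2ivk}{\pi}\Bigr)z^k,\qquad
x^*=x^{-\kappa i}.
\]
The variable $x^*$ is unchanged by $x\mapsto qx$, so the next statement expands
$F$ at infinity with $q$-periodic coefficients.

\begin{theorem}[Zhang {\cite[Theorem 1.2]{Zh12}}]\label{thm:FPsi}
If $\mu\notin\ZZ_{\le0}\oplus\kappa i\ZZ$ and $x\in\CC^+$, then
\begin{equation}\label{eq:FPsi}
F(\mu;q,x)=\frac{\kappa\,(q^\mu;q)_\infty}{2\pi\,(q;q)_\infty}\,x^{-\mu}
\sum_{n\ge0}\frac{q^{n(n+1)/2}}{(q;q)_n}\,
\Psi\Bigl(\mu+n,\frac{\kappa\pi}2,x^*\Bigr)\Bigl(-\frac1x\Bigr)^n .
\end{equation}
\end{theorem}

The proof will also show that the series in \eqref{eq:FG} and \eqref{eq:FPsi}
converge absolutely.

\section{A Barnes type function}\label{sec:M}

Fix $\mu\notin\ZZ_{\le0}\oplus\kappa i\ZZ$ and $x\in\CC^+$, and define
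\[
M(s)=\frac{\Gamma(s)\,x^{-s}}{(q^{\mu-s};q)_\infty}.
\]
This function is meromorphic on $\CC$, has no zeros, and satisfies
\begin{equation}\label{eq:shift}
\frac{M(s+1)}{M(s)}=\frac{s}{x\,(1-q^{\mu-s-1})}.
\end{equation}

\subsection{Poles and residues of $M$}\label{ss:residues}

\begin{lemma}\label{lem:residues}
The poles of $M$ are the points $-n$ and $\mu_k+n$, with $n\in\ZZ_{\ge0}$ and
$k\in\ZZ$. They are distinct and simple, and
\begin{align}
\Res_{s=-n}M(s)&=\frac1{(q^\mu;q)_\infty}\,\frac{(q^\mu;q)_n}{n!}\,(-x)^n,
\label{eq:left}\\
\Res_{s=\mu_k+n}M(s)&=-\frac{\kappa}{2\pi\,(q;q)_\infty}\,
\frac{(-1)^nq^{n(n+1)/2}}{(q;q)_n}\,\Gamma(\mu_k+n)\,x^{-\mu_k-n}.
\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
The points $-n$ are the poles of $\Gamma$, and the points $\mu_k+n$ are the zeros
of the factor $1-q^{\mu-s+n}$ of the denominator. The hypothesis on $\mu$ says
precisely that these two families are disjoint. Formula \eqref{eq:left} follows
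from $(q^\mu;q)_\infty=(q^\mu;q)_n\,(q^{\mu+n};q)_\infty$. At $s=\mu_k+n$, the
vanishing factor has derivative $\ln q=-2\pi/\kappa$, and the product of the
other factors is
\[
(1-q^{-n})\cdots(1-q^{-1})\,(q;q)_\infty
=(-1)^nq^{-n(n+1)/2}\,(q;q)_n\,(q;q)_\infty .
\]
This gives \eqref{eq:right}.
\end{proof}

\subsection{Decay of $M$ along the lattice}\label{ss:estimate}

\begin{lemma}\label{lem:estimate}
Let $K\subset\CC$ be a compact set disjoint from $\Lambda\cup(\mu+\Lambda)$. Then
\[
\sum_{\omega\in\Lambda}\ \max_{s\in K}|M(s+\omega)|<\infty .
\]
\end{lemma}

\begin{proof}
Let $s$ range over $L=K+\kappa i\ZZ$ and let $n\ge1$. The letter $C$ denotes
positive constants independent of $s$ and $n$. On $L$ the real part of $s$ is
bounded, and $q^{\mu-s}$ takes the same values as on $K$. These values form a
compact set disjoint from the compact set $\{0\}\cup\{q^j:j\le 0\}\cup
\{q^j:j\ge1\}$ intersected with any closed disc. In particular,
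\[
|(q^{\mu-s};q)_\infty|\ge 1/C,\qquad
|1-q^{\mu-s-n}|=q^{-n}\,|q^n-q^{\mu-s}|\ge q^{-n}/C .
\]
Also $|s-n|\ge n/C$, because $|s-n|\ge\operatorname{dist}(K,\Lambda)>0$ and
$\Re s$ is bounded.

Choose $\delta>0$ with $2\delta<\pi/2-|\arg x|$. Since
$|x^{-s}|=|x|^{-\Re s}e^{\Im s\,\arg x}$, Stirling's formula \eqref{eq:Stirling}
gives
\begin{equation}\label{eq:vertical}
|M(s)|\le Ce^{-2\delta|s|}\qquad(s\in L).
\end{equation}
To move horizontally we use \eqref{eq:shift}. As $|s+n-1|\le n(1+|s|)$ and
$n^3q^n$ is bounded, we have
\begin{align*}
\Bigl|\frac{M(s+n)}{M(s+n-1)}\Bigr|
&=\frac{|s+n-1|}{|x|\,|1-q^{\mu-s-n}|}
\le\frac Cn\cdot\frac{\delta(1+|s|)}{n},\\
\Bigl|\frac{M(s-n)}{M(s-n+1)}\Bigr|
&=\frac{|x|\,|1-q^{\mu-s+n-1}|}{|s-n|}\le\frac Cn .
\end{align*}
Multiply these ratios, and use $T^n/n!\le e^T$ with $T=\delta(1+|s|)$. Together
with \eqref{eq:vertical}, this yields
\[
|M(s\pm n)|\le\frac{C^{n+1}}{n!}\,e^{-\delta|s|}\qquad(s\in L,\ n\ge0).
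\]
On $K+k\kappa i$ we have $e^{-\delta|s|}\le Ce^{-\delta\kappa|k|}$, so the bound
is summable over $n\ge 0$ and $k\in\ZZ$.
\end{proof}

\section{Proof of Theorems \ref{thm:FG} and \ref{thm:FPsi}}\label{sec:proof}

\subsection{The sum of the residues}

\begin{proposition}\label{prop:zero}
The residues of $M$ form an absolutely summable family, and their sum is zero.
\end{proposition}

\begin{proof}
Take a rectangle $R$ of width $1$ and height $\kappa$, with sides parallel to the
axes, whose boundary avoids $\Lambda\cup(\mu+\Lambda)$. The cells $R+\omega$,
$\omega\in\Lambda$, tile the plane. Every pole of $M$ lies inside exactly one
cell, and every cell contains at most one pole of each family.

Let $H_\omega$ be the integral of $M$ along the lower side of $R+\omega$, from
left to right, and let $V_\omega$ be the integral along its left side, upwards.
By the residue theorem,
\begin{equation}\label{eq:cell}
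2\pi i\sum_{s\in R+\omega}\Res M
=(H_\omega-H_{\omega+\kappa i})+(V_{\omega+1}-V_\omega).
\end{equation}
Lemma~\ref{lem:estimate} with $K=\partial R$ shows that
$\sum_\omega(|H_\omega|+|V_\omega|)<\infty$. Hence the right-hand sides of
\eqref{eq:cell} are absolutely summable, and their sum over $\Lambda$ is zero.
The residues \eqref{eq:left} are absolutely summable because $F$ is entire. By
subtraction in \eqref{eq:cell}, so are the residues \eqref{eq:right}, and the
proposition follows.
\end{proof}

\subsection{End of the proof}
By Lemma~\ref{lem:residues}, Proposition~\ref{prop:zero} reads
\begin{equation}\label{eq:double}
\frac{F(\mu;q,x)}{(q^\mu;q)_\infty}
=\frac{\kappa}{2\pi\,(q;q)_\infty}\sum_{k\in\ZZ,\ n\ge0}
\frac{(-1)^nq^{n(n+1)/2}}{(q;q)_n}\,\Gamma(\mu_k+n)\,x^{-\mu_k-n},
\end{equation}
and the double series converges absolutely. Summing first over $n$, with
$\Gamma(\mu_k+n)=\Gamma(\mu_k)(\mu_k)_n$, gives \eqref{eq:FG}. Summing first over
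$k$, with $x^{-\mu_k}=x^{-\mu}(x^*)^k$, gives \eqref{eq:FPsi}.

It remains to check assertion (1) of Theorem~\ref{thm:FG}, where $\mu\in\CC$ is
arbitrary. For $y=F$, the coefficient of $(-x)^n/n!$ on each side of
\eqref{eq:alpha} is $-(\alpha;q)_{n+1}$. For
$y=x^{-\mu_k}G(\mu_k;q,1/x)=\sum_{n\ge0}c_nx^{-\mu_k-n}$, equation
\eqref{eq:alpha} amounts to
\[
-(\mu_k+n-1)\,c_{n-1}=(q^{-n}-1)\,c_n\qquad(n\ge1),
\]
which holds by the definition of $G$. Both theorems are proved.\hfill$\Box$

\begin{remark}
Elliptic functions, which guide the approach of \cite{Zh12}, are still present in
the background. Suppose that $\mu\notin\Lambda$. By Lemma~\ref{lem:estimate},
$E(s)=\sum_{\omega\in\Lambda}M(s+\omega)$ is $\Lambda$-periodic and holomorphic
outside $\Lambda\cup(\mu+\Lambda)$. Integrating term by term on small circles
shows that $E$ has at most simple poles at $0$ and $\mu$, and that its residues
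there are the left-hand side of \eqref{eq:double} and the negative of the
right-hand side. The connection formula thus says that the two residues of this
elliptic function are opposite.
\end{remark}

\end{document}
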